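# Guarded Regular Predicates on Data Words: A Short Proof of the Decidability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha, Manuel and Rishal showed that, for a finite aperiodic monoid $M$, two-variable logic on data words with guarded regular predicates recognised by $M$ is decidable exactly when $M$ is a linear band. We give a short proof that uses neither set automata nor the theory of Green's relations. Writing one monoid element at each position eliminates all guarded predicates. An ordered multicounter automaton then checks these elements, by an argument that only compares the sizes of left ideals. A single reduction covers all undecidable cases. The proof does not need aperiodicity and classifies all finite monoids: the logic is decidable if and only if $s\in Mts$ or $t\in Mst$ for all $s,t\in M$.

## 1 Introduction

Fix an infinite set $\mathcal D$ of data values. A *data word* over a finite alphabet $\Sigma$ is a nonempty word $(a_1,d_1)\cdots(a_n,d_n)$ over $\Sigma\times\mathcal D$, and $a_1\cdots a_n$ is its *string projection*. We write $i\sim j$ when $d_i=d_j$. The equivalence classes of $\sim$ are called *classes*, and the letters of a class, read from left to right, form its *class string*. If $j$ is the next position after $i$ in its class, we write $i\oplus1=j$ and call $j$ the *class successor* of $i$.

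The logic $\mathrm{EMSO}^2[\Sigma,<,+1,\sim,\oplus1]$ has sentences $\exists\overline X\,\varphi$, where $\overline X$ is a tuple of monadic predicates and $\varphi$ is a first-order sentence that uses only the variables $x$ and $y$. We call these sentences *plain*. Their satisfiability problem is decidable [4]. Guha, Manuel and Rishal [7, 8] asked which predicates of the following kind can be added without losing decidability.

**Definition 1 (Guarded regular predicate).** For a regular language $L$, the atom $\widetilde L(x,y)$ holds at positions $(i,j)$ if $i<j$, $i\sim j$ and $a_{i+1}\cdots a_{j-1}\in L$.

Let $M$ be a finite monoid. A sentence of $\mathrm{EMSO}^2[\Sigma,<,+1,\sim,\oplus1,\widetilde{\mathcal F}_M]$ comes with one morphism $h\colon\Sigma^*\to M$. It may use $\widetilde L$ for every language $L$ *recognised* by $h$, that is, every $L=h^{-1}(P)$ with $P\subseteq M$. As in [7], we also allow $h$ to read the predicates $\overline X$ along with the letters. We write $\mathrm{Sat}(M)$ for the satisfiability problem, whose input consists of $\Sigma$, $h$ and the sentence.

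The monoid $M$ is *aperiodic* if each $s\in M$ satisfies $s^n=s^{n+1}$ for some $n$. It is a *linear band* if $s^2=s$ for all $s\in M$ and any two of its two-sided ideals are comparable under inclusion.

**Example 2.** The multiplicative monoid $\{1,0\}$ is a linear band. By sending a letter $z$ to $0$ and the other letters to $1$, we can say that no $z$ lies between two positions of one class.

**Example 3.** Let $M$ be a nontrivial finite group, which is not a linear band. A plain sentence can guess the prefix images $p_i=h(a_1\cdots a_i)$ and check them along $+1$. Since $h(a_{i+1}\cdots a_{j-1})=p_i^{-1}\,p_j\,h(a_j)^{-1}$ for $i<j$, every guarded predicate then has a quantifier-free definition. So $\mathrm{Sat}(M)$ is decidable by [4].

### Our Contributions

We prove the following theorem.

**Theorem 4.** *Let $M$ be a finite monoid.*

1. *$\mathrm{Sat}(M)$ is decidable if and only if*
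$$s\in Mts\quad\text{or}\quad t\in Mst\qquad\text{for all }s,t\in M.\tag{$\star$}$$
2. *The linear bands are exactly the aperiodic monoids satisfying $(\star)$. Hence $\mathrm{Sat}(M)$ is decidable for every linear band and undecidable for every other aperiodic monoid.*

The last sentence is the main theorem of Guha, Manuel and Rishal. Their conference paper [8] states it for aperiodic monoids. The preprint [7] omits this hypothesis, and Example 3 shows that the undecidability claim is then false. Item 1, which to our knowledge is new for monoids containing nontrivial groups, identifies all the exceptions.

The proof in [7] translates formulas into set automata, by a case analysis on order types and equivalence types. It passes through suffix-storing, quasi-normal, normal and ordered set automata, using a refinement of Green's $\mathcal L$-order, before it reaches counters. For undecidability it finds one of two divisors in $M$ and gives a reduction for each.

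Our proof has three steps.

- Label each position with the image under $h$ of the factor since the previous position of its class. Guarded predicates can then be evaluated inside class strings, where all of monadic second-order logic is available. This needs no case analysis and works for every monoid.
- Verify the labels directly with counters. Multiplications are kept pending in the finite control, and the only algebraic input is the identity $|Mst|=\min(|Ms|,|Mt|)$.
- If a pair $s,t$ violates $(\star)$, use $s$ and $t$ alternately to separate the configurations of a two-counter machine.

We import the translation of plain sentences into automata, Reinhardt's theorem on hierarchical zero tests, and the undecidability of two-counter machines. The proof in [7] imports these results too. We also use Büchi's theorem on finite words.

### Related Works

**Automata on Data Words.** Representing the unfinished classes by counters goes back to [4]. Alur, Černý and Weinstein [1] avoid transfers between counters by keeping a renaming of the counters in the finite control. Wu [13] combines this with hierarchical zero tests to decide emptiness for a subclass of the class automata of [5]. Ordered set automata [7] likewise empty an initial segment of their sets into the remaining ones. Section 2 builds on these ideas, with pending multipliers in place of renamings.

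**Logics on Data Words.** Hierarchical zero tests were applied to two-variable logic in [2]. Naming subformulas by fresh predicates is the idea behind Scott normal form, and treating pairs within a class separately from other pairs comes from [4]. The monoid element in our labels is one that the set automata of [7] also track. Our encoding of counter machines is adapted from the second reduction in [7]. We add the alternating separators, which make their first reduction unnecessary.

**Monoids.** The finite monoids satisfying $(\star)$ form a known class. They are those whose ideals are all completely prime, a property studied by Szász [12]. We do not use this description. Our comparison of left ideals is a counting form of the standard stability property of finite monoids.

### Organisation of the Paper

Section 2 shows how counters verify the labels, and Section 3 uses the labels to eliminate guarded predicates. Section 4 contains the algebra and both directions of Theorem 4. Section 5 concludes.

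## 2 Automata on Labelled Data Words

### 2.1 Class Memory Automata and Ordered Multicounter Automata

We recall two automaton models and one known result about each.

**Definition 5 (Class memory automaton [3]).** A *class memory automaton* over an alphabet $\Gamma$ has a finite set of states $Q$, an initial state $q_0$, sets $F_{\mathrm{loc}},F\subseteq Q$, and a set of transitions contained in $Q\times\Gamma\times(Q\cup\{\bot\})\times Q$.

A *run* on a data word with string projection $b_1\cdots b_n$ is a sequence of transitions $(q_{j-1},b_j,p_j,q_j)$, for $1\le j\le n$, in which $p_j=q_i$ if $i\oplus1=j$, and $p_j=\bot$ if $j$ is first in its class. The run is *accepting* if $q_n\in F$ and $q_i\in F_{\mathrm{loc}}$ for every $i$ that is last in its class.

**Fact 6 ([4, 3]).** *From a plain sentence one can compute a class memory automaton that accepts exactly its models.*

Here [4] translates plain sentences into data automata, and [3] translates data automata into class memory automata.

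**Definition 7 (Ordered multicounter automaton [11]).** An *ordered multicounter automaton* is a nondeterministic finite automaton with $\varepsilon$-moves and a finite list of counters over $\mathbb N$, all initially zero. A move may increment a counter, decrement a positive counter, or test that all counters in an initial segment of the list are zero. The automaton accepts in a final state with all counters zero.

**Fact 8 (Reinhardt [11, Theorem 6.1]; see also [9]).** *It is decidable whether an ordered multicounter automaton accepts some word.*

### 2.2 Verifying Labels with Counters

Fix a finite monoid $M$ and a morphism $h\colon\Sigma^*\to M$.

**Definition 9 (Correct labelling).** A data word over $\Sigma\times M$ with string projection $(a_1,g_1)\cdots(a_n,g_n)$ is *correctly labelled* if
$$g_j=h(a_{i+1}\cdots a_{j-1})\qquad\text{whenever } i\oplus1=j.$$

Every data word over $\Sigma$ has a correct labelling, in which the first label of each class is arbitrary.

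**Definition 10 (Ranked monoid).** The *rank* of $m\in M$ is $r(m)=1+|M\setminus Mm|$, a number between $1$ and $|M|$. The monoid is *ranked* if $r(st)=\max(r(s),r(t))$ for all $s,t\in M$, or equivalently if $|Mst|=\min(|Ms|,|Mt|)$ for all $s,t\in M$.

By the rank of a letter $a$ we mean $r(h(a))$. In a ranked monoid, the rank of the image of a nonempty word is the largest rank of its letters.

**Proposition 11.** *Let $M$ be ranked. Given $h$ and a class memory automaton $\mathcal A$ over $\Sigma\times M$, it is decidable whether $\mathcal A$ accepts a correctly labelled data word.*

*Proof.* We build an ordered multicounter automaton $\mathcal B$ that accepts the string projections of such data words. Fact 8 then applies.

**Construction.** Let $k=|M|$. There is a counter $(\ell,p,m)$ for each $0\le\ell\le k$, $p\in Q$ and $m\in M$, and the counters are listed by increasing $\ell$. The finite control holds a state $q$ of $\mathcal A$, initially $q_0$, and *multipliers* $u_0,\dots,u_k\in M$, initially $1$.

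We view each counter as a pile of tokens. A token on $(\ell,p,m)$ has *level* $\ell$, *state* $p$ and *value* $m\,u_\ell$. Changing $u_\ell$ therefore changes the values on a whole level without touching any counter.

Each input letter $(a,g)$ is processed in one *round*. Let $\ell$ be the rank of $a$. The automaton chooses a transition $(q,(a,g),p,q')$ of $\mathcal A$ and performs the following steps.

1. If $p\ne\bot$, remove one token with state $p$ and value $g$.
2. Multiply each of $u_0,\dots,u_k$ on the right by $h(a)$.
3. Any number of times, move a token to a counter of level $\ell$ on which it has the same state and value as before.
4. Test that all counters of level below $\ell$ are zero, and reset $u_0,\dots,u_{\ell-1}$ to $1$.
5. Put a new token on $(0,q',1)$. This step may be skipped if $q'\in F_{\mathrm{loc}}$.

It then replaces $q$ by $q'$. It may accept at the end of a round if this state is in $F$ and no token remains.

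**Invariant.** Consider any run of $\mathcal B$, and let $(q_{j-1},(a_j,g_j),p_j,q_j)$ be the transition chosen in round $j$. Give the name $i$ to the token created in round $i$, if there is one. A decrement may take any token of the pile concerned. Then the following holds.

> (I) If token $i$ is present after round $j$, it has state $q_i$ and value $h(a_{i+1}\cdots a_j)$.

Indeed, ranks are positive, so step 4 always resets $u_0$ and a new token has value $1$. Step 2 multiplies all values by $h(a)$, step 3 preserves them, and step 4 affects only empty levels.

**From $\mathcal B$ to $\mathcal A$.** Take an accepting run of $\mathcal B$. Link $i$ to $j$ if token $i$ is removed in step 1 of round $j$. Links go forward, and each position has at most one incoming and one outgoing link. They therefore partition the positions into chains. Give each chain its own data value, so that the links become the relation $\oplus1$.

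If $i\oplus1=j$, then step 1 and (I) give $p_j=q_i$ and $g_j=h(a_{i+1}\cdots a_{j-1})$. If $j$ is first in its class, then step 1 removed nothing, so $p_j=\bot$. If $i$ is last in its class, then round $i$ created no token, because none remains at the end. Hence $q_i\in F_{\mathrm{loc}}$. The data word is thus correctly labelled and accepted by $\mathcal A$.

**From $\mathcal A$ to $\mathcal B$.** Let $\mathcal B$ follow an accepting run of $\mathcal A$ on a correctly labelled data word. It creates token $i$ exactly when $i$ has a class successor $j$, and removes that token in round $j$, as (I) permits. In step 3 it moves exactly the tokens of level below $\ell$. If these moves are possible, then all zero tests succeed and $\mathcal B$ accepts.

Suppose then that token $i$ has level below $\ell=r(h(a_j))$ at step 3 of round $j$. Its value is $v=h(a_{i+1}\cdots a_j)$. Its level has never decreased, and it was present at the zero tests of rounds $i+1,\dots,j-1$. So the letters $a_{i+1},\dots,a_{j-1}$ have rank below $\ell$, and $r(v)=\ell$.

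The multiplier $u_\ell$ is reset exactly by the letters of rank above $\ell$. It is therefore the image of the longest suffix of $a_1\cdots a_j$ whose letters all have rank at most $\ell$. This suffix ends with $a_{i+1}\cdots a_j$, so
$$Mu_\ell\subseteq Mv\qquad\text{and}\qquad r(u_\ell)=\ell=r(v).$$
The two sets have the same size, and hence are equal. Thus $v=m\,u_\ell$ for some $m\in M$, and the token can move to $(\ell,q_i,m)$. ∎

## 3 From $\mathrm{FO}^2$ with Guarded Regular Predicates to Plain Sentences

In this section $M$ is any finite monoid. We use Büchi's theorem [6]: over finite words, monadic second-order logic (MSO) defines exactly the regular languages, with effective translations both ways. We also need a standard observation from [4].

**Lemma 12.** *For a regular language $K$, the properties "the string projection is in $K$" and "every class string is in $K$" are effectively definable by plain sentences.*

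*Proof.* Take a deterministic automaton for $K$, and use monadic predicates to guess its state after each position. Check the transitions along $+1$ for the first property and along $\oplus1$ for the second. At positions with no predecessor for that relation, check the transition from the initial state. At positions with no successor, check that the state is final. ∎

The letters read by $K$ may include the values of monadic predicates. Note also that plain sentences are closed under conjunction and existential monadic quantification.

**Proposition 13.** *Let $\varphi$ be a two-variable first-order sentence with guarded predicates recognised by $h\colon\Sigma^*\to M$. One can compute a plain sentence over $\Sigma\times M$ that is equivalent to $\varphi$ on correctly labelled data words, where $\varphi$ ignores the labels.*

*Proof.* Introduce a monadic predicate $S$ with the axiom
$$\forall y\,\bigl(S(y)\leftrightarrow\exists x\,(x+1=y\wedge x\sim y)\bigr).$$
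Write $\varphi$ with existential quantifiers only. As long as it has a quantifier, pick an innermost quantified subformula. Up to exchanging $x$ and $y$, this is $\exists y\,\theta(x,y)$ with $\theta$ quantifier-free. Replace it by $P(x)\vee R(x)$, for fresh predicates $P$ and $R$ with the axioms
$$\forall x\,\bigl(P(x)\leftrightarrow\exists y\,(x\not\sim y\wedge\theta)\bigr),\tag{1}$$
$$\forall x\,\bigl(R(x)\leftrightarrow\exists y\,(x\sim y\wedge\theta)\bigr).\tag{2}$$
We end with a Boolean combination $\varphi_0$ of new unary atoms. The axioms determine the new predicates one after another. So $\varphi$ holds if and only if some interpretation of them satisfies all the axioms and $\forall x\forall y\,\varphi_0$. It remains to make (1) and (2) plain.

When $x\not\sim y$, the atoms $\widetilde L(x,y)$ and $\widetilde L(y,x)$ are false. The atoms $\widetilde L(x,x)$ and $\widetilde L(y,y)$ are always false. In (1) we may therefore replace every guarded atom by *false*.

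Axiom (2) is a condition on each class separately. Let $i_1<i_2<\cdots$ be a class, and include the values of the new predicates in its class string. Between $i_b$ and $i_c$, the relations $=$, $<$, $\oplus1$ and $\sim$ amount to $b=c$, $b<c$, $b+1=c$ and *true*. By the axiom for $S$, we have $i_b+1=i_c$ exactly when $b+1=c$ and $S(i_c)$ holds. For $b<c$, correctness of the labels shows that the factor strictly between $i_b$ and $i_c$ has image
$$g_{i_{b+1}}\,h(a_{i_{b+1}})\,g_{i_{b+2}}\cdots h(a_{i_{c-1}})\,g_{i_c}.$$
A finite automaton computes this product from the class string with $b$ and $c$ marked.

Every atom of $\theta$ is thus MSO-definable on the class string, by a formula that does not depend on the class. So (2) says that all class strings satisfy one computable MSO sentence. By Büchi's theorem and Lemma 12, a plain sentence expresses this. ∎

## 4 Decidability and Undecidability Results

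### 4.1 Linear Bands and Condition $(\star)$

**Lemma 14.** *A finite monoid is a linear band if and only if it is aperiodic and satisfies $(\star)$.*

*Proof.* A linear band is aperiodic, since $s=s^2$. Given $s$ and $t$, the ideals $MsM$ and $MtM$ are comparable, so by symmetry we may assume $s=utv$ for some $u,v\in M$. Then $s=(ut)(ut)v=uts\in Mts$.

Conversely, let $M$ be aperiodic and satisfy $(\star)$. Taking $t=s$ gives $s=us^2$ for some $u$, and hence $s=u^ns^{n+1}$ for all $n$. For large $n$ we get $s^2=u^ns^{n+2}=u^ns^{n+1}=s$. If two ideals $I$ and $J$ were incomparable, we could take $s\in I\setminus J$ and $t\in J\setminus I$. Both $Mts$ and $Mst$ lie in $I\cap J$, which contradicts $(\star)$. ∎

**Lemma 15.** *A finite monoid that satisfies $(\star)$ is ranked.*

*Proof.* The set $Mst$ is a subset of $Mt$ and is the image of $Ms$ under right multiplication by $t$. So $|Mst|\le\min(|Ms|,|Mt|)$. In other words, multiplying $m$ on either side cannot increase $|Mm|$.

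Applying $(\star)$ to the pair $m,m$ gives $Mm=Mm^2$. Hence $|Mst|=|Ms(ts)t|\le|Mts|$, and by symmetry $|Mst|=|Mts|$. By $(\star)$ we have $Mts=Ms$ or $Mst=Mt$. So $|Mst|$ equals one of $|Ms|$ and $|Mt|$, and is therefore their minimum. ∎

### 4.2 Decidability when $(\star)$ Holds

**Theorem 16.** *If $M$ satisfies $(\star)$, then $\mathrm{Sat}(M)$ is decidable.*

*Proof.* Move the quantified monadic predicates into the alphabet. This preserves satisfiability and leaves a first-order sentence $\varphi$ whose morphism reads only letters. Proposition 13 and Fact 6 give a class memory automaton that agrees with $\varphi$ on correctly labelled data words. Every data word has a correct labelling, so $\varphi$ is satisfiable exactly when this automaton accepts a correctly labelled data word. This is decidable by Lemma 15 and Proposition 11. ∎

### 4.3 Undecidability when $(\star)$ Fails

A *two-counter machine* has finitely many states and a finite set $\Delta$ of transitions between them. Each transition acts on one counter $e\in\{1,2\}$: it increments the counter, decrements it provided it is positive, or tests it for zero. An *accepting run* is a nonempty run from the initial state to the final state that starts and ends with both counters zero. Whether such a run exists is undecidable [10].

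**Theorem 17.** *If $M$ violates $(\star)$, then $\mathrm{Sat}(M)$ is undecidable, even for a fixed three-letter alphabet and a fixed morphism that reads only letters.*

*Proof.* Choose $s,t\in M$, possibly equal, with $s\notin Mts$ and $t\notin Mst$. Then
$$s(ts)^N\ne s\quad\text{and}\quad t(st)^N\ne t\qquad\text{for all }N\ge1.\tag{3}$$

Given a two-counter machine, let $I_e$ and $D_e$ be the sets of transitions that increment and decrement counter $e$. We first use the alphabet $\Delta\cup\{c_1,c_2,\sharp,\flat\}$. Put $h(\sharp)=s$ and $h(\flat)=t$, and send all other letters to $1$. Let $L_s=h^{-1}(s)$ and $L_t=h^{-1}(t)$. Our sentence says that there is a set of positions $O$ such that the following hold.

1. The string projection is $B_1\,\sharp\,B_2\,\flat\,B_3\,\sharp\cdots B_n$, where the *separators* $\sharp$ and $\flat$ alternate and each *block* $B_j$ lies in $\delta_j\{c_1,c_2\}^*$ for some $\delta_j\in\Delta$. The transitions $\delta_1,\dots,\delta_n$ form a path from the initial state to the final state. If $\delta_j$ tests counter $e$, then $B_j$ contains no $c_e$. The set $O$ consists of the positions in odd-numbered blocks.
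2. Each class string is a single separator, a single zero test, or a word of $I_e\,c_e^*\,D_e$ for some $e$.
3. Whenever $x\oplus1=y$, we have
$$\bigl(O(x)\wedge\neg O(y)\wedge\widetilde{L_s}(x,y)\bigr)\ \vee\ \bigl(\neg O(x)\wedge O(y)\wedge\widetilde{L_t}(x,y)\bigr).$$

Conditions 1 and 2 are expressible by Lemma 12. In their presence, condition 3 says exactly that *class successors lie in consecutive blocks*. To see this, let $x\oplus1=y$. Neither position is a separator, by condition 2. The literals on $O$ say that the number of separators between them is odd, say $2N+1$. The factor between them then has image $s(ts)^N$ if $x\in O$, and $t(st)^N$ otherwise. By (3), the corresponding guarded atom holds exactly when $N=0$.

Suppose the sentence has a model. By condition 2, the classes match the increments of each counter bijectively with later decrements of that counter. Along $\delta_1\cdots\delta_n$ the counters therefore stay nonnegative and end at zero. Assume that $\delta_j$ tests counter $e$ while it is positive. Then some class with string in $I_ec_e^*D_e$ starts before $B_j$ and ends after it. This class cannot skip a block, so $B_j$ contains $c_e$, contrary to condition 1. Hence $\delta_1\cdots\delta_n$ is an accepting run.

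Conversely, take an accepting run and make one block for each of its steps. Match each decrement with the latest unmatched increment of the same counter $e$. Give each matched pair its own data value, and add a letter $c_e$ with that value to every block strictly between the two. None of these blocks tests counter $e$, since it is positive there. Give fresh data values to the zero tests and the separators. The resulting data word is a model.

Finally, replace all letters of $\Delta\cup\{c_1,c_2\}$ by a single letter with image $1$, and record the original letters in existentially quantified monadic predicates. The alphabet and the morphism then no longer depend on the machine. ∎

*Proof of Theorem 4.* Theorems 16 and 17 give item 1. Item 2 follows from item 1 and Lemma 14. ∎

## 5 Conclusion

Two-variable logic with guarded regular predicates reduces to plain logic together with one constraint, the correctness of the labels. Under $(\star)$, hierarchical zero tests can enforce this constraint. When $(\star)$ fails, guarded predicates on class successors already suffice to simulate two counters. We have treated only monoids. The version for semigroups, left open in [7], is not settled here, because our reduction needs a letter with image $1$.
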